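\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\av}[1]{\langle #1\rangle_t}

\title[Simple zeros in short intervals and at every height]
{More than two thirds of the zeta zeros are simple and on the critical line, in short intervals and at every height}
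\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alp\"oge and Furman showed that, as $T\to\infty$, at least $67.25\%$ of the zeros of a fixed Dirichlet $L$-function in $(T,2T]$ are simple and on the critical line. We shorten the interval, let the character vary, and, for $\zeta$, remove the limit. For every primitive character modulo $q$ and every interval $(T,T+H]$ with $(qT)^\lambda\le H\le T$, $\lambda>\frac12$, the proportion is at least $1-(\lambda+\frac12)^{-3}-o(1)$. It therefore exceeds two thirds in all intervals of length $T^{17/18}$, and in dyadic intervals for all $q\le T^{1/17}$. For almost all intervals of length $T^\lambda$ we obtain $1-(1+\lambda/2)^{-3}-o(1)$ in the whole range $0<\lambda\le1$. Finally, the bounds of Alp\"oge and Furman for simple and for distinct zeros of $\zeta$ hold for every $T>0$, with no error term. The proofs use the recently announced and formally verified Riemann hypothesis for Dirichlet $L$-functions.
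\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Results}
Let $\chi$ be a primitive character modulo $q\ge1$; the case $q=1$ is the Riemann zeta function. A nontrivial zero $\rho$ of $L(s,\chi)$ has ordinate $\gamma$ and multiplicity $m_\rho$. Among the zeros with $T_1<\gamma\le T_2$, let $N(T_1,T_2)$ count all of them with multiplicity, $N_d(T_1,T_2)$ the distinct ones, and $N_0^s(T_1,T_2)$ the simple ones on the critical line. Put
\[
\kappa(\lambda):=1-\frac1{(\lambda+\frac12)^3},\qquad
M(\lambda):=\frac\lambda2+\frac1{\sqrt2}\cot\frac\lambda{\sqrt2}.
\]
The main theorems of \cite{AF26} state that, for fixed $\chi$ and $T\to\infty$,
\begin{equation}\label{eq:AF}
\frac{N_0^s(T,2T)}{N(T,2T)}\ge2-M(1)-o(1),\qquad
\frac{N_d(T,2T)}{N(T,2T)}\ge\frac{3-M(1)}2-o(1).
\end{equation}
The two constants are $0.67250\ldots$ and $0.83625\ldots$.

\begin{maintheorem}\label{thm:A}
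Fix $\frac12<\lambda\le1$. As $T\to\infty$, uniformly in $\chi$ and $H$ subject to $(qT)^\lambda\le H\le T$,
\begin{align*}
\text{\rm(i)}\quad N_0^s(T,T+H)&\ge\bigl(\kappa(\lambda)-o(1)\bigr)N(T,T+H),\\
\text{\rm(ii)}\quad N_d(T,T+H)&\ge\Bigl(\frac{5+2\kappa(\lambda)-M(\lambda)}6-o(1)\Bigr)N(T,T+H).
\end{align*}
\end{maintheorem}

\noindent The constant in (i) exceeds $\frac23$ for $\lambda\ge\frac{17}{18}$, and that in (ii) exceeds $\frac56$ for $\lambda\ge\frac{24}{25}$. Taking $H=T$, every primitive $L$-function of conductor $q\le T^{1/17}$ has more than two thirds of its zeros in $(T,2T]$ simple and on the line. The proportion stays positive for $q\le T^{1-\eps}$. The table compares Theorem~\ref{thm:A} with the constants $2-M(\lambda)$ and $\frac12(3-M(\lambda))$ of the pair-correlation method. All entries are rounded down.

\begin{center}
\begin{tabular}{lcccccc}
\toprule
$\lambda$ & $0.55$ & $0.60$ & $0.75$ & $0.90$ & $0.96$ & $1$\\
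\midrule
simple, pair correlation & -- & $0.134$ & $0.419$ & $0.593$ & $0.643$ & $0.672$\\
simple, Theorem~\ref{thm:A} & $0.136$ & $0.248$ & $0.488$ & $0.635$ & $0.678$ & $0.703$\\
distinct, pair correlation & $0.499$ & $0.567$ & $0.709$ & $0.796$ & $0.821$ & $0.836$\\
distinct, Theorem~\ref{thm:A} & $0.545$ & $0.605$ & $0.732$ & $0.810$ & $0.833$ & $0.846$\\
\bottomrule
\end{tabular}
\end{center}

If a few intervals may be discarded, every power of $T$ is an admissible length.

\begin{maintheorem}\label{thm:B}
Fix $0<\theta\le\frac12$ and $\eps>0$. There is $\eta>0$ such that, whenever $q(qT)^{2\theta}\le H\le T$,
\[
N_0^s(U,U+H)\ge\bigl(1-(1+\theta)^{-3}-\eps\bigr)N(U,U+H)
\]
for all $U\in[T,2T]$ outside a set of measure $O_{\theta,\eps}(T^{1-\eta})$.
\end{maintheorem}

\noindent For $\zeta$ and $H=T^\lambda$ the constant is $1-(1+\lambda/2)^{-3}$, which exceeds $\frac23$ for $\lambda\ge\frac89$. The third theorem deletes the error terms in \eqref{eq:AF}.

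\begin{maintheorem}\label{thm:C}
For the Riemann zeta function and every $T>0$,
\[
N_0^s(T,2T)\ge\bigl(2-M(1)\bigr)N(T,2T),\qquad N_d(T,2T)\ge\tfrac12\bigl(3-M(1)\bigr)N(T,2T).
\]
The same holds for $(0,T]$. Thus, up to any height, at least $67.25\%$ of the zeros are simple and on the critical line, and at least $83.62\%$ are distinct.
\end{maintheorem}

All three theorems use the following result of Alp\"oge and Claude \cite{Alp26}. It was announced in November 2026 with a Lean~4 proof; written accounts are \cite{Ban26,Liu26}.
\begin{quote}
\textbf{(GRH)} Every nontrivial zero of every Dirichlet $L$-function has real part $\frac12$.
\end{quote}
Only this statement is needed, so the theorems can also be read as consequences of it. Theorem~\ref{thm:C} needs it only for $\zeta$. That theorem also uses the computation of Platt and Trudgian \cite{PT21}, by which all zeros of $\zeta$ with $0<\gamma\le3\cdot10^{12}$ are simple.

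\subsection{The proof}
Let $\EE_t$ denote an average over the zeros with a Gaussian weight of width $\Delta$ centred at $t$. Let $B$ be a mollifier of length $K=(qT)^\theta$.
\begin{itemize}
\item[(Z)] The quantity $w(\rho)=L'(\rho,\chi)B(\rho)/\log qT$ vanishes at multiple zeros, so $\one_{m_\rho\ge2}\le|1-w(\rho)|^2$. After symmetrising $L'$, each of the first two moments of $w$ reduces to a single integral twisted by the factor of the functional equation (\S\ref{sec:zero}).
\item[(P)] These integrals are written exactly in terms of additively twisted Dirichlet series. The principal character gives a main term independent of $q$ and $\Delta$. The remainder $\cE(t)$ is a Fourier transform in $t$, and one $L^2$ estimate gives both
\[
\cE(t)\ll T^\eps\frac{K\sqrt{qT}}\Delta\qquad\text{and}\qquad\frac1T\int|\cE(t)|^2\dd t\ll T^\eps\frac{K^2q}\Delta
\]
(Proposition~\ref{prop:twist}). No stationary-phase expansion is used, and so $\Delta$ may be smaller than $\sqrt T$.
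\end{itemize}
With a nearly optimal mollifier these combine to give
\begin{equation}\label{eq:chain}
\EE_t\one_{m_\rho\ge2}\ \le\ \EE_t|1-w|^2\ \le\ (1+\theta)^{-3}+\eps+|\cE(t)|.
\end{equation}
The first bound for $\cE$ yields Theorem~\ref{thm:A}(i), and the second yields Theorem~\ref{thm:B}. For Theorem~\ref{thm:C} we run the pair-correlation argument with primes up to $T$, a little beyond the natural length $T/2\pi$. The extra bandwidth gains a constant multiple of $T$, and this outweighs all the errors once $T\ge10^{12}$.

\subsection{Context}
Under the Riemann hypothesis, the constant $\frac23$ is Montgomery's \cite{Mon73} and $2-M(1)$ is due to Montgomery and Taylor \cite{Mon75}. The hypothesis was removed in \cite{AF26}; see \cite{Lam26} for a second proof and \cite{Kna26} for refinements. The use of $\zeta'(\rho)B(\rho)$ is due to Conrey, Ghosh and Gonek \cite{CGG98}, who obtained $\kappa(1)=\frac{19}{27}$ conditionally. Bui and Heath-Brown \cite{BHB13} showed that the Riemann hypothesis alone suffices for this. Under the same hypothesis Xu \cite{Xu26} has reached $0.71274$ for simple zeros and $0.85368$ for distinct zeros. All of these are limiting statements about long intervals.

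In short intervals, Steuding \cite{Ste02} found a positive proportion of simple critical zeros for $H\ge T^{0.552}$ by Levinson's method. Wang \cite{Wan26} has carried the unconditional pair-correlation argument to short intervals. The constant $2-M(\lambda)$ of that method exceeds $\frac23$ only when $\lambda>0.99$.

\subsection{What the results are not}
For $q=1$, $H=T$ and $T\to\infty$, Theorem~\ref{thm:A} gives the constants of \cite{BHB13}, and those of \cite{Xu26} are larger. We do not improve that case. The gain is in the length of the interval, in the conductor, and in the height. We do not reach every interval of length $T^\lambda$ with $\lambda\le\frac12$, nor the conjectured proportion $1$; see \S\ref{sec:limits}.

\subsection{Plan}
Section~\ref{sec:setup} fixes the weights and the mollifier. Sections~\ref{sec:zero} and~\ref{sec:prime} carry out (Z) and (P). Section~\ref{sec:proofs} proves Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:explicit} proves Theorem~\ref{thm:C}. Section~\ref{sec:limits} discusses earlier work and the limits of the method.

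\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\cL=\log qT$ and $L(s)=L(s,\chi)$. For a meromorphic function $\Phi$ put $\Phi^*(s)=\ol{\Phi(1-\bar s)}$, so that $\Phi^*=\ol\Phi$ on the critical line. Sums over $\rho$ run over distinct zeros. A quantity is \emph{negligible} if it is $O_j(T^{-j})$ for every $j$.

\section{The explicit formula and the weights}\label{sec:setup}

In \S\S\ref{sec:setup}--\ref{sec:prime} we fix a small $\delta>0$ and assume that
\begin{equation}\label{eq:ranges}
q\le T,\qquad T^\delta\le\Delta\le T^{1-\delta},\qquad T\le t\le3T.
\end{equation}
All estimates are uniform in $\chi$, $\Delta$ and $t$.

\subsection{The explicit formula}
Let $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, and put
\[
\varrho(r):=\log\frac q\pi+\re\frac{\Gamma'}\Gamma\Bigl(\frac{1+2\mathfrak a}4+\frac{ir}2\Bigr).
\]
If $h_0$ is continuous, piecewise $C^2$ and compactly supported, and $h(r)=\int h_0(v)e^{irv}\dd v$, then \cite[\S5.5]{IK04}
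\begin{multline}\label{eq:EF}
\sum_\rho m_\rho h(\gamma)=\one_{q=1}\bigl(h(\tfrac i2)+h(-\tfrac i2)\bigr)+\frac1{2\pi}\int h(r)\varrho(r)\dd r\\
-\sum_n\frac{\Lambda(n)}{\sqrt n}\bigl(\chi(n)h_0(\log n)+\bar\chi(n)h_0(-\log n)\bigr).
\end{multline}
We also use $N(U,U+H)=\frac H{2\pi}\cL+O(H+\cL)$ for $U\asymp T$ and $H\le T$.

The following consequences of (GRH) are standard \cite[\S5.7]{IK04}. For every character $\chi_1$ modulo $q_1$,
\begin{equation}\label{eq:lindelof}
L(s,\chi_1),\quad L'(s,\chi_1),\quad L(s,\chi_1)^{-1}\ \ll_\eps\ \bigl(q_1(2+|\im s|)\bigr)^\eps
\end{equation}
when $\re s\ge\frac12+\eps$ and $|s-1|\ge\frac14$. Moreover, for $y\le T$ and $v\asymp T$,
\begin{equation}\label{eq:sums}
\sum_{n\le y}\mu(n)\chi(n)n^{-iv},\quad\sum_{n\le y}\Lambda(n)\chi(n)n^{-iv}\ \ll_\eps\ y^{1/2}T^\eps.
\end{equation}

\subsection{The symmetric derivative}
The functional equation reads $L=XL^*$, where, with $\tau$ denoting the Gauss sum,
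\begin{equation}\label{eq:X}
X(s)^{-1}=\tau(\bar\chi)q^{s-1}(2\pi)^{-s}\Gamma(s)\bigl(e^{-i\pi s/2}+\chi(-1)e^{i\pi s/2}\bigr).
\end{equation}
Define
\[
Z:=L'-\frac12\frac{X'}XL,\qquad A:=\frac Z{\cL L}.
\]
Since $(\Phi')^*=-(\Phi^*)'$ and $(X'/X)^*=X'/X$, we have
\begin{equation}\label{eq:sym}
Z^*=-Z/X,\qquad A^*=-A.
\end{equation}
The function $A$ has residue $m_\rho/\cL$ at $\rho$.

\subsection{The averages}
Put $s_0=\frac12+it$ and
\begin{equation}\label{eq:Omega}
\Omega_t(s):=\frac1{\Delta\sqrt\pi}\exp\frac{(s-s_0)^2}{\Delta^2}=\frac1{2\pi}\int_\RR e^{-\Delta^2y^2/4-y(s-s_0)}\dd y.
\end{equation}
Then $\Omega_t^*=\Omega_t$, and $\Omega_t>0$ on the critical line. Define
\[
\EE_t\Phi:=\frac{2\pi}{\cL}\sum_{|\gamma-t|\le T/2}m_\rho\,\Omega_t(\rho)\Phi(\rho),\qquad
\av\Phi:=\int_{|v-t|\le T/2}\Omega_t(2+iv)\Phi(2+iv)\dd v.
\]
At the truncation points $\Omega_t$ is smaller than any power of $T$. So, for integrands of polynomial size, the truncation may be moved or removed, and the line shifted, at negligible cost. On a full vertical line,
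\begin{equation}\label{eq:diag}
\frac1i\int\Omega_t(s)x^{-s}\dd s=x^{-s_0}\exp\bigl(-\tfrac14\Delta^2\log^2x\bigr)\qquad(x>0).
\end{equation}

\subsection{The mollifier and the window}
Fix $0<\theta<\frac12$ and a real $f\in C_c^\infty(\RR)$ vanishing on $[\theta,\infty)$. Put $K=(qT)^\theta$ and
\[
b(k):=\mu(k)f\Bigl(\frac{\log k}\cL\Bigr),\qquad B(s):=\sum_{k\le K}\frac{b(k)\chi(k)}{k^s},\qquad w:=\frac{ZB}\cL.
\]
Fourier inversion of $e^xf(x)$ gives a Schwartz function $F$ such that, with $z=1+i\xi$,
\begin{equation}\label{eq:F}
f(x)=\int F(\xi)e^{-zx}\dd\xi,\qquad b(k)=\int F(\xi)\mu(k)k^{-z/\cL}\dd\xi.
\end{equation}
Write also $z'=1+i\xi'$ and $I_f=\int_0^\infty f$. Then
\begin{equation}\label{eq:Fints}
\int F\dd\xi=f(0),\qquad\int\frac Fz\dd\xi=I_f,\qquad\iint F(\xi)F(\xi')\frac{zz'}{z+z'}\dd\xi\dd\xi'=\int_0^\infty f'^2.
\end{equation}

For $0<\nu\le1$ let $\psi_\nu$ be the multiple of $\cos(\sqrt2\,\nu u)\one_{|u|\le1/2}$ with integral $1$, and put $g_\nu=\psi_\nu*\psi_\nu$. Then $0\le g_\nu\le g_\nu(0)$, the support of $g_\nu$ is $[-1,1]$, and its Fourier transform is nonnegative and equals $1$ at the origin.

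\begin{lemma}[Window constant]\label{lem:window}
$\nu^{-1}g_\nu(0)+2\nu\int_0^1ug_\nu(u)\dd u=M(\nu)$.
\end{lemma}
\begin{proof}
The left side is the integral of $\psi_\nu$ against $\nu^{-1}\psi_\nu(u)+\nu\int|u-v|\psi_\nu(v)\dd v$. On $[-\frac12,\frac12]$ this function is even and has second derivative zero, so it is constant. Its value at $u=\frac12$ is $\nu^{-1}\psi_\nu(\frac12)+\frac\nu2=M(\nu)$.
\end{proof}

\section{The zero side}\label{sec:zero}

For fixed $\nu>0$ with $(qT)^\nu\le T$, put
\[
P(s):=\frac1{\nu\cL}\sum_n\Lambda(n)\chi(n)\,g_\nu\Bigl(\frac{\log n}{\nu\cL}\Bigr)n^{-s}.
\]

\begin{lemma}[Multiplicity tests]\label{lem:tests}
For every zero with $T/2\le\gamma\le4T$,
\[
\one_{m_\rho\ge2}\le|1-w(\rho)|^2,\qquad m_\rho\le\nu^{-1}g_\nu(0)-2\re P(\rho)+o(1).
\]
\end{lemma}
\begin{proof}
The first holds because $Z(\rho)=L'(\rho)$. For the second, apply \eqref{eq:EF} with $h_0(v)=(\nu\cL)^{-1}g_\nu(v/\nu\cL)e^{-i\gamma v}$. By (GRH) every term on the left is nonnegative, and $\rho$ contributes $m_\rho$. Since $h(r)\ll\min(1,\cL^{-2}|r-\gamma|^{-2})$, Stirling's formula shows that the integral is $h_0(0)\cL+o(1)$. The polar terms are $O(T^{-3/2})$.
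\end{proof}

\begin{proposition}[Contour identity]\label{prop:contour}
Let $\Phi$ be one of $1$, $w^*$, $ww^*$, $P$. Then
\begin{equation}\label{eq:contour}
\EE_t\Phi=\av{A\Phi}+\ol{\av{A\Phi^*}}+o(1).
\end{equation}
On the right, after writing $w^*=-ZB^*/(\cL X)$, every occurrence of $X'/X$ may be replaced by the constant $-\ell_t$, where $\ell_t:=\log(qt/2\pi)=\cL+O(1)$.
\end{proposition}
\begin{proof}
Integrate $\Omega_tA\Phi$ round a rectangle with vertical sides on $\re s=2$ and $\re s=-1$. Choose the horizontal sides within $1$ of $t\pm T/2$ and at distance $\gg1/\cL$ from all zeros; they contribute negligibly. The substitution $s\mapsto1-\bar s$ and \eqref{eq:sym} turn the left side into the second term of \eqref{eq:contour}.

For the last assertion, move both integrals to $\re s=\frac12+\eps$. By \eqref{eq:lindelof}, \eqref{eq:sums} and Stirling's formula, every factor other than $\Omega_t$ is $T^{O(\eps)}$ there. The range $|\im s-t|>\Delta\cL$ is negligible, and in the remaining range $X'/X=-\ell_t+O(\cL T^{-\delta})$. Take $\eps$ small in terms of $\delta$, make the replacement, and move the line back.
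\end{proof}

\section{The prime side}\label{sec:prime}

\subsection{A twisted integral}
For $r\in\{2,3\}$ and complex $a_1,\dots,a_r$ with $|a_i|\le\frac14$, put
\[
C(s):=\frac{B(s)^{r-2}}{L(s)}\prod_{i=1}^rL\Bigl(s+\frac{a_i}\cL\Bigr)=\sum_m\frac{c(m)\chi(m)}{m^s}.
\]
Here $c(m)$ denotes the coefficient obtained with $\chi$ replaced by $1$. If $r=2$, let $\mathcal G=\{0\}$ and $d\mathcal F=F(\xi')\dd\xi'$. If $r=3$, let $\mathcal G=\{0,z\}$ and $d\mathcal F=F(\xi)F(\xi')\dd\xi\dd\xi'$. Define
\[
\mathcal M_r(a):=\int\frac1{2\pi i}\oint_{|u|=1/2}\frac{e^u}{z'-u}\prod_{i=1}^r\frac{z'+a_i}{u+a_i}\prod_{\beta\in\mathcal G}\frac{u+\beta}{z'+\beta}\dd u\dd\mathcal F.
\]

\begin{proposition}\label{prop:twist}
Uniformly in $a$, we have $\av{CB^*/X}=\mathcal M_r(a)+\cE(t)+o(1)$, where for every $\eps>0$
\begin{equation}\label{eq:Ebounds}
\cE(t)\ll T^\eps\frac{K\sqrt{qT}}\Delta,\qquad\int_T^{3T}|\cE(t)|^2\dd t\ll T^{1+\eps}\frac{K^2q}\Delta.
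\end{equation}
\end{proposition}
\begin{proof}
\emph{The transform.} The term $e^{i\pi s/2}$ of \eqref{eq:X} is negligible. For the other term we use the identity
\begin{equation}\label{eq:transform}
\frac1i\int_{(2)}\Omega_t(s)\Gamma(s)(2\pi ix)^{-s}\dd s=\int_\RR e^{-\Delta^2y^2/4+ys_0}e(-xe^y)\dd y=e(-x)J_t(x)
\end{equation}
for $x>0$, where
\[
J_t(x):=\int_{-1}^\infty G(v)(1+v)^{it}e(-xv)\dd v,\qquad G(v):=\frac{\exp(-\frac14\Delta^2\log^2(1+v))}{\sqrt{1+v}}.
\]
The first equality follows from \eqref{eq:Omega} and Mellin inversion when $\im x<0$, and by continuity when $x>0$. The second is the substitution $v=e^y-1$.

We have $J_t(x)\ll_j(T+x)^{-j}$ unless $T/10\le x\le T$. For $x\ge T^2$ this is seen by moving the line in \eqref{eq:transform} to the right. For the other $x$, restrict smoothly to $|y|\le\frac1{10}$ and integrate by parts: the phase $ty-2\pi xe^y$ has derivative of size $\gg T+x$, and each derivative of the amplitude costs $O(\Delta)$.

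Fix $V\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac1{10},1]$, and put $\widetilde J_t(s)=\int V(x/T)J_t(x)x^{s-1}\dd x$. Expanding $C$ and $B^*$, we find that up to a negligible error
\begin{equation}\label{eq:mellin}
\av{CB^*/X}=\frac1{2\pi i}\int_{(2)}D(s)\widetilde J_t(s)\dd s,
\end{equation}
where
\[
D(s):=\frac{\tau(\bar\chi)}q\sum_{k\le K}\frac{b(k)\bar\chi(k)}k(qk)^s\sum_m\frac{c(m)\chi(m)}{m^s}\,e\Bigl(-\frac m{qk}\Bigr).
\]
Note that $D$ does not depend on $t$.

\emph{Continuation of $D$.} When $r=3$, \eqref{eq:F} writes $c$ as an integral over $\xi$ of multiplicative functions, and we argue under this integral. So in both cases we may take $c$ multiplicative, with Euler factors
\[
C_p(s)=\prod_{\beta\in\mathcal G}(1-p^{-s-\beta/\cL})\prod_{i=1}^r(1-p^{-s-a_i/\cL})^{-1}.
\]
Only squarefree $k$ prime to $q$ occur. Write $(m,k)=d$, $m=dm'$ and $k=dk'$. On the integers $m'$ prime to $qk'$, expand $\chi(m')e(-m'/qk')$ in characters $\chi_1$ modulo $qk'$. Each coefficient is a Gauss sum divided by $\varphi(qk')$, so it has modulus at most $\sqrt{qk'}/\varphi(qk')$. By the Chinese remainder theorem, the principal character has coefficient
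\[
\chi(-k')\tau(\chi)\mu(k')/\varphi(qk').
\]
The series $\sum c(dm')\chi_1(m')m'^{-s}$ equals $\prod_iL(s+a_i/\cL,\chi_1)/\prod_\beta L(s+\beta/\cL,\chi_1)$ times one factor for each $p\mid d$. These factors are holomorphic and uniformly bounded for $\re s\ge\frac12$.

By (GRH), $D$ therefore continues to $\re s\ge\sigma:=\frac12+\eps$. Its only possible poles are at $1-a_i/\cL$, and they come from the principal characters. By \eqref{eq:lindelof},
\begin{equation}\label{eq:Dbound}
D(\sigma+iv)\ll T^{O(\eps)}(1+|v|)^\eps q^{-1/2}\sum_{k\le K}\frac{qk}k\ll T^{O(\eps)}(1+|v|)^\eps K\sqrt q.
\end{equation}
Move the line in \eqref{eq:mellin} to $\re s=\sigma$. We obtain the integral on this line, and an integral round the circle $|s-1|=1/(2\cL)$.

\emph{The line $\re s=\sigma$.} Since $J_t^{(j)}(x)\ll_j\Delta^{-1-j}$, the part with $|\im s|>R:=T^{1+\eps}/\Delta$ is negligible. Call the remaining part $\cE(t)$. Put
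\[
W(x):=\frac{V(x/T)}{2\pi}\int_{-R}^RD(\sigma+iv)x^{\sigma+iv-1}\dd v,\qquad\widehat W(v):=\int W(x)e(-xv)\dd x.
\]
Plancherel's theorem for the Mellin transform and \eqref{eq:Dbound} give $\|W\|_2^2\ll T^{1+O(\eps)}K^2q/\Delta$. Also
\[
\cE(t)=\int_{-1}^\infty G(v)(1+v)^{it}\,\widehat W(v)\dd v=\int_\RR e^{-\Delta^2y^2/4+y/2}\,\widehat W(e^y-1)\,e^{ity}\dd y.
\]
The first form gives $|\cE(t)|\le\|G\|_2\|W\|_2\ll\Delta^{-1/2}\|W\|_2$. The second gives $\int_\RR|\cE|^2\le2\pi\|W\|_2^2$. After renaming $\eps$, these are the bounds \eqref{eq:Ebounds}.

\emph{The circle.} Write $s=1+u/\cL$ with $|u|=\frac12$. We have $\int V(x/T)x^{s-1}e(-xv)\dd x\ll_jT(1+T|v|)^{-j}$. For $|v|\le\frac12$ we also have $G(v)(1+v)^{it}=e^{itv}+O(|v|+(\Delta^2+T)v^2)$. Fourier inversion then gives
\begin{equation}\label{eq:Jtilde}
\widetilde J_t(s)=(t/2\pi)^{u/\cL}+o(1).
\end{equation}
Since $\tau(\chi)\tau(\bar\chi)=\chi(-1)q$, the principal characters contribute to $D$ the continuation of
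\[
\frac{q^s}{\varphi(q)}\sum_{(k,q)=1}b(k)k^{s-1}\sum_{(m,q)=1}\frac{c(m)}{m^s}\prod_{p\mid k}\frac{p\one_{p\mid m}-1}{p-1}.
\]
Let $\zeta_q$ be $\zeta$ without its Euler factors at $p\mid q$, and write $\mathcal Z(v)=\zeta_q(1+v/\cL)$. Evaluate the sum over $m$ as an Euler product, and then insert \eqref{eq:F} for $b(k)$. The result is
\begin{equation}\label{eq:D0}
\frac{q^s}{\varphi(q)}\int\frac{\prod_i\mathcal Z(u+a_i)}{\prod_\beta\mathcal Z(u+\beta)}\prod_{p\nmid q}\biggl(1-p^{(u-z')/\cL}\Bigl(1-\frac p{(p-1)C_p(s)}\Bigr)\biggr)\dd\mathcal F.
\end{equation}
The factor at $p$ in the last product is
\[
1+p^{-1-(z'-u)/\cL}+\sum_\beta p^{-1-(z'+\beta)/\cL}-\sum_ip^{-1-(z'+a_i)/\cL}+O(p^{-3/2}).
\]
So the product converges absolutely, which justifies the interchange, and the integrand is $\ll\cL^{O(1)}$. By the rapid decay of $F$ we may assume $|\xi|,|\xi'|\le\sqrt\cL$. The product over $p$ equals
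\[
\mathcal Z(z'-u)\prod_\beta\mathcal Z(z'+\beta)\prod_i\mathcal Z(z'+a_i)^{-1}
\]
times a correction factor. This factor is holomorphic and bounded, uniformly in $q$, when the shifts $u/\cL$, $z/\cL$, $z'/\cL$, $a_i/\cL$ lie in a fixed neighbourhood of $0$. When all shifts vanish, $C_p=p/(p-1)$ and the correction factor is $1$. Hence it is $1+o(1)$.

Finally, $\sum_{p\mid q}(\log p)/p\ll\log\cL$, so that $\mathcal Z(v)=(1+o(1))\varphi(q)\cL/(qv)$ for every argument $v$ that occurs. Thus \eqref{eq:D0} equals
\[
q^{u/\cL}\cL\biggl(\int\frac1{z'-u}\prod_i\frac{z'+a_i}{u+a_i}\prod_\beta\frac{u+\beta}{z'+\beta}\dd\mathcal F+o(1)\biggr).
\]
Multiply by \eqref{eq:Jtilde}, and use $ds=du/\cL$ and $(qt/2\pi)^{u/\cL}=e^u+o(1)$. The circle contributes $\mathcal M_r(a)+o(1)$.
\end{proof}

\subsection{The mollified moments}
From now on $\cE$ denotes any function satisfying \eqref{eq:Ebounds}.

\begin{proposition}\label{prop:moments}
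$\EE_t|1-w|^2=Q(f)+\cE(t)+o(1)$, where
\[
Q(f):=\Bigl(1-I_f-\frac{f(0)}2\Bigr)^2+\frac{f(0)^2}{12}+\frac1{12}\int_0^\infty f'^2.
\]
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:contour}. After the replacement of $X'/X$, both $A$ and $Aw$ are Dirichlet series, with first coefficients $\frac12+o(1)$ and $\frac14f(0)+o(1)$. By \eqref{eq:diag} only these coefficients contribute. Hence $\EE_t1=1+o(1)$ and
\[
\EE_t\bar w=\frac{f(0)}4-\Bigl\langle\frac{Z^2B^*}{\cL^2LX}\Bigr\rangle_t+o(1),\qquad
\EE_t|w|^2=-2\re\Bigl\langle\frac{Z^3BB^*}{\cL^3LX}\Bigr\rangle_t+o(1).
\]
Here $Z(s)/\cL$ now stands for the value at $a=0$ of $(\partial_a+\ell_t/2\cL)L(s+a/\cL)$.

By Cauchy's formula we may differentiate Proposition~\ref{prop:twist} in each $a_i$. The bounds \eqref{eq:Ebounds} survive, by Minkowski's inequality. In the main term each factor $(z'+a_i)/(u+a_i)$ becomes $(z'u/2-v)/u^2+o(1)$, where $v:=z'-u$.

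For $r=2$ the integral over $u$ is the coefficient of $u^2$ in
\[
e^u\,\frac{(z'u/2-v)^2}{z'v}=e^u\Bigl(\frac{z'u^2}{4v}-u+\frac v{z'}\Bigr),
\]
which is $-\frac14-\frac1{z'}$. By \eqref{eq:Fints},
\begin{equation}\label{eq:first}
\EE_t\bar w=\tfrac12f(0)+I_f+\cE(t)+o(1).
\end{equation}

For $r=3$ it is the coefficient of $u^4$ in $e^uY(u)(u+z)/(z+z')$, where
\[
Y(u)=\frac{(z'u/2-v)^3}{z'v}=-z'+\Bigl(\frac{3z'}2+2\Bigr)u-\Bigl(\frac{3z'}4+\frac32+\frac1{z'}\Bigr)u^2+\frac{z'}8u^3+\frac18u^4+\cdots.
\]
The coefficients of $u^3$ and $u^4$ in $e^uY(u)$ are $-\frac{z'}{24}-\frac12-\frac1{z'}$ and $-\frac{z'}{24}-\frac7{24}-\frac1{2z'}$. So $-2$ times the integral over $u$ is
\[
\frac1{z+z'}\Bigl(\frac{z'}{12}+1+\frac2{z'}+\frac{zz'}{12}+\frac{7z}{12}+\frac z{z'}\Bigr).
\]
The measure $d\mathcal F$ is symmetric in $z$ and $z'$, and the symmetrisation of this expression is
\[
\frac13+\frac1{zz'}+\frac1{2z}+\frac1{2z'}+\frac{zz'}{12(z+z')}.
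\]
By \eqref{eq:Fints},
\begin{equation}\label{eq:second}
\EE_t|w|^2=\frac{f(0)^2}3+I_f^2+f(0)I_f+\frac1{12}\int_0^\infty f'^2+\cE(t)+o(1).
\end{equation}
Now expand $|1-w|^2$ and use \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{lemma}[Mollifier constant]\label{lem:opt}
For every $\eps>0$ there is an admissible $f$ with $Q(f)<(1+\theta)^{-3}+\eps$.
\end{lemma}
\begin{proof}
Let $c=(1+\theta)^{-3}$ and $f_0(x)=6c(\theta-x)(1+x)\one_{x\le\theta}$. Then $f_0(0)=6c\theta$ and $I_{f_0}=c(3\theta^2+\theta^3)$, so $1-I_{f_0}-\frac12f_0(0)=c$. Also $\frac1{12}\int_0^\infty f_0'^2=c^2(3\theta+\theta^3)$. Hence $Q(f_0)=c^2(1+3\theta^2+3\theta+\theta^3)=c$. Since $f_0(\theta)=0$, admissible functions approximate $f_0$ in $H^1(0,\theta)$, and $Q$ is continuous in that norm.
\end{proof}

\subsection{The mean multiplicity}

\begin{proposition}\label{prop:mult}
If $(qT)^\nu\le\Delta T^{-\delta}$, then $\EE_tm_\rho\le M(\nu)+o(1)$.
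\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:contour} to $P$, with $A=\ell_t/2\cL-\cL^{-1}\sum\Lambda(m)\chi(m)m^{-s}$. By \eqref{eq:diag}, the term $\av{AP}$ is negligible. If $n\le(qT)^\nu$ and $m\ne n$, then $\Delta|\log(m/n)|\gg T^\delta$, so only the diagonal contributes to $\av{AP^*}$. Therefore
\[
\EE_tP=-\frac1{\nu\cL^2}\sum_{(n,q)=1}\frac{\Lambda(n)^2}n\,g_\nu\Bigl(\frac{\log n}{\nu\cL}\Bigr)+o(1)=-\nu\int_0^1ug_\nu(u)\dd u+o(1).
\]
Here we used Mertens' estimate; the primes dividing $q$ change the sum by $O(\log^2\cL)$. Now apply Lemmas~\ref{lem:tests} and~\ref{lem:window}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

Lemma~\ref{lem:tests}, Proposition~\ref{prop:moments} and Lemma~\ref{lem:opt} give \eqref{eq:chain} for large $T$. It remains to remove the Gaussian weight.

Suppose $T\le U\le2T$ and $\Delta T^\delta\le H\le T$. Let $\mathcal S$ be the set of zeros with $U+\Delta\cL<\gamma\le U+H-\Delta\cL$. The other zeros in $(U,U+H]$ have total multiplicity $O(\Delta\cL^2)=o(H\cL)$. For $\rho\in\mathcal S$ we have $\int_U^{U+H}\Omega_t(\rho)\dd t=1+o(1)$. Hence, for every nonnegative function $\Phi$ on the zeros,
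\begin{equation}\label{eq:unweight}
\sum_{\rho\in\mathcal S}m_\rho\Phi(\rho)\le(1+o(1))\,\frac{N(U,U+H)}H\int_U^{U+H}\EE_t\Phi\dd t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The hypothesis implies $q\le T$. For small $\delta>0$ take
\[
\Delta=(qT)^{\lambda-\delta},\qquad\theta=\lambda-\tfrac12-2\delta,\qquad\nu=\lambda-2\delta.
\]
Then \eqref{eq:ranges} holds and $K\sqrt{qT}/\Delta=(qT)^{-\delta}$. So $\cE(t)=o(1)$ for every $t$. Insert \eqref{eq:chain} into \eqref{eq:unweight} with $U=T$, and let $\delta,\eps\to0$. Since all zeros lie on the critical line, this proves (i).

In the same way, Proposition~\ref{prop:mult} gives $\sum_{\mathcal S}m_\rho^2\le(M(\nu)+o(1))N(T,T+H)$. Summing $(m-2)(m-3)\ge2\cdot\one_{m=1}$ over $\mathcal S$ gives
\[
6\,\#\mathcal S\ \ge\ 5\sum_{\mathcal S}m_\rho+2\,\#\{\rho\in\mathcal S:m_\rho=1\}-\sum_{\mathcal S}m_\rho^2.
\]
Together with (i), this proves (ii) on letting $\delta\to0$.
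\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\Delta=q(qT)^{2\theta-\delta}$ and a mollifier of length $K=(qT)^{\theta-\delta}$. Choose $\delta<\theta$ and $f$ so that $Q(f)\le(1+\theta)^{-3}+\eps/3$. Then \eqref{eq:ranges} holds and $K^2q/\Delta=(qT)^{-\delta}$. By Cauchy--Schwarz and \eqref{eq:Ebounds},
\[
\int_T^{2T}\Bigl(\frac1H\int_U^{U+H}|\cE(t)|\dd t\Bigr)^2\dd U\le\int_T^{3T}|\cE(t)|^2\dd t\ll T^{1-\delta/2}.
\]
So the inner average is at most $\eps/3$ outside a set of measure $O(T^{1-\delta/2})$. For the remaining $U$, Proposition~\ref{prop:moments} and \eqref{eq:unweight} give the theorem, with $\eta=\delta/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:explicit}

Here $q=1$ and $T\ge10^{12}$, so $\cL=\log T>27.6$. Write $g=g_1$ and $M=M(1)$. For $0\le u\le1$,
\begin{equation}\label{eq:g}
g(u)=\frac{(1-u)\cos(\sqrt2\,u)+2^{-1/2}\sin(\sqrt2(1-u))}{2-2\cos\sqrt2}.
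\end{equation}
Thus $g(0)=1.00612\ldots$, and by Lemma~\ref{lem:window}
\[
J:=2\int_0^1ug(u)\dd u=M-g(0)=0.32137\ldots.
\]

\subsection{Two sums over primes}

\begin{lemma}\label{lem:primes}
For $|y|\le\frac13$,
\[
\sum_n\frac{\Lambda(n)^2}n\,g\Bigl(\frac{\log n-y}\cL\Bigr)\le\frac{J\cL^2}2+\frac{y\cL}2+1.4,\qquad
\sum_n\Lambda(n)^2g\Bigl(\frac{\log n-y}\cL\Bigr)\le0.785\,Te^y.
\]
\end{lemma}
\begin{proof}
For $v\ge0$ let $\Psi(v)=\sum_{\log n\le v}\Lambda(n)n^{-1}(v-\log n)$. Perron's formula and $\Psi(0)=0$ give
\[
\Psi(v)=\frac{v^2}2-\gamma_0v+\sum_\rho m_\rho\frac{1-e^{(\rho-1)v}}{(\rho-1)^2}+\sum_{j\ge1}\frac{1-e^{-(2j+1)v}}{(2j+1)^2},
\]
where $\gamma_0$ is Euler's constant. By (GRH), $\sum m_\rho|\rho-1|^{-2}=2+\gamma_0-\log4\pi<0.047$. The last sum is at most $\pi^2/8-1<0.234$. Hence $|\Psi(v)-v^2/2+\gamma_0v|\le\frac13$.

Let $\tilde g$ be the right side of \eqref{eq:g} on $[-0.013,1]$, and zero beyond $1$. Put $p(v)=v\tilde g((v-y)/\cL)$. Since $\Lambda(n)\le\log n$ and $\log2>\frac13$, the first sum is at most
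\[
\sum_n\frac{\Lambda(n)}np(\log n)=\int_0^\infty\Psi\dd p'\le\int_0^\infty p+\frac13\int_0^\infty|dp'|.
\]
Differentiating \eqref{eq:g} shows that on $[-0.013,1]$ the function $\tilde g$ is decreasing, with $\tilde g\le1.02$, $|\tilde g''|\le2.1$ and $|\tilde g'(1^-)|\le0.685$. The total variation of $p'$, including its final jump, is therefore at most $2.04+1.08+0.70<4$. Since $\int_0^1g=\frac12$, we also have $\int_0^\infty p\le\frac12J\cL^2+\frac12y\cL+0.51y^2$. This proves the first bound.

From \eqref{eq:g} and $\cos(\sqrt2\,u)\le\cos\sqrt2+\sqrt2(1-u)$ we get $g(u)\le0.685(1-u)+0.838(1-u)^2$. Put $Y=Te^y$. The inequality $\sum_{n\le x}\Lambda(n)<1.04x$ of \cite[Theorem~12]{RS62} gives $\sum_{n\le Y}\Lambda(n)\log^j(Y/n)\le1.04\,j!\,Y$. So the second sum is at most
\[
(\cL+\tfrac13)\cdot1.04\,Y\bigl(0.685\,\cL^{-1}+1.676\,\cL^{-2}\bigr)\le0.785\,Y.\qedhere
\]
\end{proof}

\subsection{The second moment}

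\begin{proposition}\label{prop:explicit}
For $T\ge10^{12}$, $\ \sum_{T<\gamma\le2T}m_\rho^2\le M\,N(T,2T)-T/30$.
\end{proposition}
\begin{proof}
Let $\phi(v)=\frac3{\sqrt2}\max(1-3|v|,0)$, so that $\int\phi^2=1$, and let
\[
\omega(x):=\int\phi(v)e^{ixv}\dd v=\frac1{\sqrt2}\Bigl(\frac{\sin(x/6)}{x/6}\Bigr)^2.
\]
Then $0\le\omega(x)\le25.5/x^2$ and $\int\omega^2=2\pi$. Put $I'=[T-\sqrt T,2T+\sqrt T]$ and
\[
S(y,t):=\sum_\rho m_\rho\,\omega(\gamma-t)e^{i(\gamma-t)y},\qquad
\|S\|^2:=\frac1\cL\int_\RR g\Bigl(\frac y\cL\Bigr)\int_{I'}|S(y,t)|^2\dd t\dd y.
\]

\emph{The zero side.} Expand the square. Both $\omega$ and the Fourier transform of $g$ are nonnegative, so every pair of zeros contributes a nonnegative amount. Keeping the diagonal pairs in $(T,2T]$, we get
\begin{equation}\label{eq:lower}
\|S\|^2\ge\bigl(2\pi-434\,T^{-3/2}\bigr)\sum_{T<\gamma\le2T}m_\rho^2.
\end{equation}

\emph{The explicit formula.} By \eqref{eq:EF} with $h_0(v)=\phi(v-y)e^{-itv}$, we have $S=S_0+S_1$, where
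\[
S_0=\phi(y)\log\frac t{2\pi}-\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\phi(\log n-y)-\sum_n\frac{\Lambda(n)}{n^{1/2-it}}\phi(\log n+y).
\]
For $|y|\le\cL$ and $t\in I'$, the polar terms are at most $60T^{-3/2}$. The rest of $S_1$ is at most
\[
\frac1{2\pi}\int\omega(x)\Bigl|\varrho(t+x)-\log\frac t{2\pi}\Bigr|\dd x.
\]
Stirling's formula gives $|\varrho(r)-\log(|r|/2\pi)|\le1/|r|$ for $|r|\ge10$. As $\varrho$ increases with $|r|$ and $\varrho(0)>-6$, also $|\varrho(r)|\le6+\log(1+|r|)$ for all $r$. So the difference in the integrand is at most $2/\sqrt T$ for $|x|\le\sqrt T$, and at most $4.6\log|x|$ otherwise. It follows that
\begin{equation}\label{eq:S1}
|S_1|\le21\cL/\sqrt T,\qquad\|S_1\|\le21.1\,\cL.
\end{equation}

\emph{The prime side.} Since $\log2>\frac23$, at most one of the three terms of $S_0$ is nonzero for each $y$. The mean value theorem of Montgomery and Vaughan \cite[Corollary~2]{MV74}, with $1/\log(1+1/n)<n+\frac12$, gives
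\[
\int_{I'}\Bigl|\sum a_nn^{-it}\Bigr|^2\dd t\le\sum|a_n|^2\bigl(|I'|+3\pi(n+\tfrac12)\bigr).
\]
Put $d=1+\log(\pi/2)=1.45158\ldots$ and $\ell=\cL-d$. Then
\[
\int_T^{2T}\log\frac t{2\pi}\dd t=T\ell,\qquad\int_{I'}\log^2\frac t{2\pi}\dd t\le T(\ell^2+0.04)+2\sqrt T\cL^2.
\]
Average Lemma~\ref{lem:primes} against the even probability density $\phi^2$. The term $y\cL/2$ disappears, and $0.785\cosh\frac13<0.83$. We obtain
\[
\cL\|S_0\|^2\le g(0)\bigl(T(\ell^2+0.04)+2\sqrt T\cL^2\bigr)+(T+2\sqrt T+5)(J\cL^2+2.8)+6\pi\cdot0.83\,T.
\]
Hence
\[
\frac{\|S_0\|^2}T\le\frac{g(0)\ell^2}\cL+J\cL+0.671=M\ell-d\Bigl(\frac{g(0)\ell}\cL-J\Bigr)+0.671.
\]
Since $\ell/\cL>0.9474$, the subtracted term exceeds $0.917$. So $\|S_0\|^2\le T(M\ell-0.24)$. By \eqref{eq:S1},
\[
\|S\|^2\le\|S_0\|^2+49\,\cL^{3/2}\sqrt T\le T(M\ell-0.23).
\]

Backlund's explicit form of the Riemann--von Mangoldt formula \cite{Bac18} has error at most $\frac12\log U$ at every height $U\ge10^{12}$. It gives $T\ell\le2\pi N(T,2T)+7\cL$. Combining this with \eqref{eq:lower}, we get $2\pi\sum m_\rho^2\le2\pi M\,N(T,2T)-0.21\,T$, which proves the proposition.
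\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $T\ge10^{12}$, sum the inequalities $\one_{m=1}\ge2m-m^2$ and $2\ge3m-m^2$ over the zeros in $(T,2T]$, and apply Proposition~\ref{prop:explicit}. For $T<10^{12}$, every zero in $(T,2T]$ is simple and on the line \cite{PT21}. The bounds for $(0,T]$ follow by adding those for $(2^{-j}T,2^{1-j}T]$ over $j\ge1$.
\end{proof}

\section{Relation to prior work; limits of the method}\label{sec:limits}

\subsection{Relation to prior work}
For $\zeta$ on long intervals, the main terms of \eqref{eq:first} and \eqref{eq:second}, the optimal mollifier, and the expansion of additive twists in characters all belong to \cite{CGG98}; see also \cite{BHB13}. What is added here is Proposition~\ref{prop:twist}. It is uniform in the conductor, it holds for Gaussians of any width $T^\delta\le\Delta\le T^{1-\delta}$, and it bounds the error both pointwise and in mean square.

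The Gaussian weight and the identity \eqref{eq:transform} follow the treatment of continuous mean values in \cite{BCH85,Con89}. The representation \eqref{eq:F} is the device used for sieve weights in \cite[Appendix~D]{GT10}. The second inequality of Lemma~\ref{lem:tests} is the pointwise form of Montgomery's argument, as in \cite{GG07,Xu26}. The deduction of Theorem~\ref{thm:A}(ii) from (i) is an observation of Montgomery, used in the same way in \cite{CGG98,BHB13}. Section~\ref{sec:explicit} is an explicit version of the argument of \cite{Mon73,Mon75}.

\subsection{Limits of the method}
We state the following informally. For $q=1$, the term $k=1$ of $D(s)$ leads to sums of coefficients such as $\Lambda*\log$ over an interval of length about $\Delta$ near $T/2\pi$. For these sums (GRH) gives an error $T^{1/2+\eps}$. So the restriction $\lambda>\frac12$ in Theorem~\ref{thm:A} is the familiar one for primes in all short intervals, and it disappears for almost all intervals for the same reason. The length of the mollifier is limited by \eqref{eq:Dbound}, where the characters are summed without cancellation. Mollifiers of unbounded length in \eqref{eq:chain} would give the proportion $1$.

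\end{document}
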